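\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
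\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\val}{val}

\title{Dimension and cohomology of deformed affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The deformed affine Springer fibers of Frenkel and Zhu parametrize the lattices on which a formal connection has a pole of bounded order. We determine their dimension for every complex reductive group and every connection, and we prove that they are equidimensional at Iwahori level. For regular semisimple connections we identify their integral cohomology rings with those of ordinary affine Springer fibers. The main tool is a stratification whose building blocks do not depend on the deformation parameter.
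\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over $\bbC$ and let $\nabla$ be a $G$-connection on the formal punctured disc. For an integer $r\ge0$, the extensions of the underlying bundle to the disc on which $\nabla$ has a pole of order at most $r+1$ form a closed ind-subvariety of the affine Grassmannian. For $\GL_n$ its points are the lattices of Poincar\'e rank at most $r$ in a differential module. Frenkel and Zhu \cite{FZ} named these spaces \emph{deformed affine Springer fibers} and used them to prove that every $\nabla$ has an oper structure. A main step of their proof is that the dimension is finite, and they bounded it by $(r+1)\dim G$. For ordinary affine Springer fibers the exact dimension was conjectured by Kazhdan and Lusztig \cite{KL} and established by Bezrukavnikov \cite{Bez}, using the action of the centralizer on the regular locus. That argument has no direct counterpart for a connection, whose automorphism group is often finite. The deformed fibers have been described in special cases. When $r=0$ they are governed by flags stable under the monodromy, see for example \cite{CC}. For diagonal connections with a regular singularity they occur in the study of Galois deformation rings by Le, Le Hung, Levin and Morra \cite{LLHLM}, and Feng and Le Hung \cite{FLH} compare these with ordinary affine Springer fibers. We know of no earlier formula for the dimension in general.\par
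In this paper we prove such a formula, with no restriction on the ramification or the formal monodromy of $\nabla$. The fiber is nonempty exactly when the slope of $\nabla$ is at most $r$, and its dimension is then
\[\tfrac12\bigl(r|\Phi|-\Irr(\nabla)+h^0(\nabla)-\rk G\bigr),\]
where $\Phi$ is the set of roots, $\Irr(\nabla)$ is the irregularity of the adjoint connection and $h^0(\nabla)$ is the dimension of its space of flat sections (Corollary \ref{cor:dim}). The analogous fiber in the affine flag variety is equidimensional of the same dimension (Proposition \ref{prop:equidim}). The formula follows from our main result, Theorem \ref{thm:main}, which compares deformed and ordinary fibers for arbitrary Moy--Prasad lattices. When the flat sections of the adjoint connection are semisimple, the theorem also identifies their integral cohomology rings. The proof adapts to connections Tsai's stratification of affine Springer fibers \cite{Tsai}, which is a geometric form of the descent of Waldspurger and DeBacker \cite{DeB}. We run it for all $\hbar$-connections with a given irregular part at once. The derivative and the formal monodromy then become visible only at depth zero, where they are controlled by the transversality for good vectors of Goresky, Kottwitz and MacPherson \cite{GKM}. The finite dimensional ingredients are proved in \S\ref{sec:graded}. In \S\ref{sec:review} we recall Moy--Prasad filtrations and normal forms of connections. The auxiliary spaces that carry the induction are introduced in \S\ref{sec:aux}, and the main results are proved in \S\ref{sec:main}.

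\section{Graded Lie algebras and Hessenberg varieties}\label{sec:graded}
This section collects the facts about reductive groups over $\bbC$ that we need. All varieties and ind-varieties in the paper are reduced and defined over $\bbC$.

\subsection{The setup}\label{subsec:graded-setup}
Let $\fg\coloneqq\Lie(G)$, let $\theta$ be an automorphism of $G$ of finite order, and put $\sG\coloneqq(G^\theta)^\circ$. For $d\in\bbQ$ let $\fg(d)$ be the $e^{2\pi id}$-eigenspace of $\theta$. A \emph{homogeneous tuple} is a finite family of elements $v_j\in\fg(d_j)$. It is \emph{toral} if its members are semisimple and commute.\par
Given a rational cocharacter $\la$ of $\sG$, we indicate its weights by superscripts. Thus $\fg(d)^{k}$ and $\fg(d)^{\ge k}$ are sums of weight spaces, and $v^k$ is the component of weight $k$ of a vector or tuple $v$. We write $\sP(\la)=\sM(\la)\sU(\la)$ for the parabolic subgroup of $\sG$ with Lie algebra $\fg(0)^{\ge0}$, where $\sM(\la)$ is the centralizer of $\la$.

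\subsection{Homogeneous tuples}
The first lemma is a standard argument of Vinberg \cite{Vin}.
\begin{lem}\label{lem:vinberg}
A $G$-orbit of tuples meets $\prod_j\fg(d_j)$ in finitely many $\sG$-orbits, each of which is open and closed in the intersection.
\end{lem}
\begin{proof}
Let $(v_j)$ lie in the intersection. If $X\in\fg$ satisfies $[X,v_j]\in\fg(d_j)$ for all $j$, then these brackets do not change when $X$ is replaced by its component in $\fg(0)$. So the $\sG$-orbit and the intersection have the same tangent space at $(v_j)$. Every $\sG$-orbit is therefore open in the intersection.
\end{proof}

\begin{lem}\label{lem:toral}
Let $\Gamma$ be a toral homogeneous tuple whose $\la$-weights are all $\ge0$. Then $\Gamma=\Ad(u)\Gamma^0$ for some $u\in\sU(\la)$.
\end{lem}
\begin{proof}
Let $P=MU$ be the parabolic subgroup of $G$ defined by $\la$. The members of $\Gamma$ lie in the Lie algebra of a maximal torus of $P$, and this torus is $U$-conjugate into $M$. Hence the set of $u\in U$ with $\Ad(u)\Gamma^0=\Gamma$ is nonempty. It is a $\theta$-stable torsor under the centralizer of $\Gamma^0$ in $U$. The first cohomology of a finite group with values in a complex unipotent group is trivial, so the torsor has a $\theta$-fixed point. Finally $U^\theta=\sU(\la)$.
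\end{proof}

\subsection{Nilpotent pairs}\label{subsec:pairs}
By a \emph{nilpotent pair} $c=(\Gamma,e)$ we mean a toral homogeneous tuple $\Gamma$ together with a nilpotent element $e\in\fg(s)$, for some $s\in\bbQ$, that commutes with $\Gamma$. We put $n(c)\coloneqq\dim G\cdot c$.\par
The centralizer $\fm$ of $\Gamma$ in $\fg$ is a $\theta$-stable Levi subalgebra. By the graded Jacobson--Morozov theorem there is an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fm$ with $h\in\fm(0)$ and $f\in\fm(-s)$; we take $h=f=0$ if $e=0$. The cocharacter $\la$ of $\sG$ with derivative $h$ is called \emph{adapted} to $c$. The representation theory of $\mathfrak{sl}_2$ shows that
\begin{equation}\label{eq:sl2}
\ad(e)\colon\fm(0)^k\to\fm(s)^{k+2}\quad\text{is surjective for all }k\ge0.
\end{equation}

\begin{lem}\label{lem:pairs}
Let $\la$ be adapted to $c=(\Gamma,e)$. Let $c'=(\Gamma',e')$ be a nilpotent pair of the same degrees such that $((\Gamma')^0,(e')^2)\in\sM(\la)\cdot c$.
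\begin{enumerate}
\item The stabilizer of $c$ in $\sG$ lies in $\sP(\la)$. If the weights of $\Gamma'$ are $\ge0$ and those of $e'$ are $\ge2$, then $c'\in\sP(\la)\cdot c$.
\item If the weights of $\Gamma'$ are $\le0$ and those of $e'$ are $\le2$, then either $c'\in\sG\cdot c$ or $n(c')>n(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
The centralizer of $e$ in $G$ lies in the Jacobson--Morozov parabolic subgroup, which gives the first assertion. For the other two, we conjugate $c'$ by $\sM(\la)$ and apply Lemma \ref{lem:toral} to $\la$ or to $-\la$. This reduces us to the case where $\Gamma'=\Gamma$ and $(e')^2=e$.\par
(1) Here $e'\in e+\fm(s)^{\ge3}$. By \eqref{eq:sl2} we can remove the components of weights $3,4,\dotsc$ in turn, conjugating by $\exp(\fm(0)^k)$ for $k=1,2,\dotsc$.\par
(2) A cocharacter adapted to $c'$ shows that $(\Gamma,\tau^2e')\in\sG\cdot c'$ for all $\tau\in\bbC^\times$. So $(\Gamma,\tau^2\Ad(\la(\tau))^{-1}e')$ lies in $\sG\cdot c'$, and it tends to $c$ as $\tau\to0$. If $n(c')\le n(c)$, it follows that $c\in G\cdot c'$. Then $c\in\sG\cdot c'$ by the closedness in Lemma \ref{lem:vinberg}.
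\end{proof}

\subsection{A family of Hessenberg varieties}
Let $K$ be a reductive group, possibly disconnected, with Lie algebra $\fk$ and regular semisimple locus $\fk^{\rs}$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fk$, possibly zero, with cocharacter $\la$. Put $K^-\coloneqq Z_K(\la)\exp(\fk^{<0})$. The group $Z_K(\la)$ has finitely many orbits on $\fk^2$, by Lemma \ref{lem:vinberg} applied to $\theta=\Ad\la(\zeta)$ with $\zeta$ a root of unity of large order. The orbit $\Omega$ of $e$ is open.
\begin{prop}\label{prop:hess}
The action map
\[\phi_0\colon K\times^{K^-}(\Omega+\fk^{\le1})\to\fk\]
is smooth. Over $\fk^{\rs}$ it is surjective, and it is a locally trivial fibration in the classical topology.
\end{prop}
\begin{proof}
Consider the following condition on $X\in\fk^{\le2}$:
\begin{equation}\label{eq:transverse}
[\fk,X]+\fk^{\le1}=\fk.
\end{equation}
It holds for $X\in e+\fk^{\le1}$ by induction on weights, because $\ad(e)$ maps $\fk^k$ onto $\fk^{k+2}$ for $k\ge0$. By equivariance $\phi_0$ is smooth; compare \cite[\S4]{Tsai}.\par
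Condition \eqref{eq:transverse} also holds whenever $X$ is regular semisimple. Indeed, for a nondegenerate invariant form the orthogonal complement of the left side is the centralizer of $X$ in $\fk^{\le-2}$, whose elements are both semisimple and nilpotent. (This is the argument that $X$ is a good vector in the sense of \cite[\S2]{GKM}.)\par
Now $\phi_0$ extends to a proper map $K\times^{K^-}\fk^{\le2}\to\fk$, whose fibers over $\fk^{\rs}$ are Hessenberg varieties. The finitely many $Z_K(\la)$-orbits $\Omega'\subset\fk^2$ form a Whitney stratification, and hence so do the subvarieties $K\times^{K^-}(\Omega'+\fk^{\le1})$. By \eqref{eq:transverse} each of them is submersive over $\fk^{\rs}$. Thom's first isotopy lemma \cite[Part I, \S1.5]{GM} says that a proper map which is submersive on every stratum is locally trivial compatibly with the strata. So $\phi_0$ is locally trivial over $\fk^{\rs}$. Its fibers there are nonempty, since $\phi_0$ is open and $\fk^{\rs}$ is connected and dense.
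\end{proof}

\section{Review of Moy--Prasad filtrations and formal connections}\label{sec:review}
We now fix notation for loop groups and put a connection into a normal form compatible with it. Moy--Prasad filtrations were applied to formal connections by Bremer and Sage \cite{BS}.

\subsection{Gradings and parahoric subgroups}
Let $F=\bbC(\!(t)\!)$, $\cO=\bbC[\![t]\!]$, $F_m=\bbC(\!(t^{1/m})\!)$, $\cO_m=\bbC[\![t^{1/m}]\!]$ and $\partial=t\,d/dt$. Fix a faithful representation $G\subset\GL(V)$ and a maximal torus $T$ with Lie algebra $\ft$ and set of roots $\Phi$. The group $G(F)$ acts on $\bbC\partial\oplus\fg(F)$ by
\[\Ad(g)(\hbar\partial+A)=\hbar\partial+gAg^{-1}-\hbar\,\partial(g)g^{-1}.\]
A \emph{connection} is an element with $\hbar=1$.\par
For $x\in\fa\coloneqq X_*(T)\otimes\bbQ\subset\ft$ put $D_x\coloneqq\partial+x$. For $d\in\bbQ$ let $\fg_x(d)$ be the $d$-eigenspace of $\ad(D_x)$ on $\fg(F)$. It is the sum of the spaces $t^n\fg_\alpha$ with $\alpha\in\Phi\cup\{0\}$ and $n+\alpha(x)=d$. The Moy--Prasad lattices are
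\[\fg_{x,d}\coloneqq\prod_{a\ge d}\fg_x(a),\qquad\fg_{x,d+}\coloneqq\prod_{a>d}\fg_x(a).\]
The parahoric subgroup with Lie algebra $\fg_{x,0}$ is $\bfP_x=\sG_x\ltimes\bfP_{x+}$, where $\bfP_{x+}=\exp(\fg_{x,0+})$ and $\sG_x$ is connected reductive with Lie algebra $\fg_x(0)$. Every $X\in\fg_x(d)$ equals $t^d\Ad(t^{-x})X(1)$. Thus evaluation at $t=1$ identifies $\sG_x$ and $\fg_x(d)$ with the objects of \S\ref{subsec:graded-setup} for $\theta=\Ad(\exp2\pi ix)$. We apply the results of \S\ref{sec:graded} through this identification.\par
The \emph{leading term} of $A\in\fg_{x,d}$ is its component in $\fg_x(d)$. If $d\le0$, we also call it the leading term of $\hbar D_x+A$. The group $\sG_x$ fixes $D_x$, and $\bfP_{x+}$ moves it only by elements of $\fg_{x,0+}$. So for $d\le0$ the set $\hbar D_x+\fg_{x,d}=\hbar\partial+\fg_{x,d}$ is stable under $\bfP_x$, which acts on leading terms through $\sG_x$.\par
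Let $\widetilde N$ be the group of elements $t^\mu n$ with $\mu\in X_*(T)$ and $n\in N_G(T)$. It acts on $\fa$ by the rule $\Ad(w)D_x=D_{wx}$, and $t^\mu$ acts as translation by $-\mu$. For any $x,z\in\fa$ we have the Bruhat decomposition $G(F)=\bfP_z\widetilde N\bfP_x$. We write $\Fl_x\coloneqq G(F)/\bfP_x$, an ind-projective variety. The dimension of a locally closed subset of $\Fl_x$ is the supremum of the dimensions of its subvarieties of finite type, and $\dim\emptyset=-\infty$.

\begin{defn}
For $y\in\fa$, $r\in\bbQ_{\ge0}$ and $\nabla=\hbar\partial+A$ we put
\[Y_{y,r}(\nabla)\coloneqq\{g\bfP_y\in\Fl_y\mid\Ad(g)^{-1}\nabla\in\hbar\partial+\fg_{y,-r}\}.\]
\end{defn}
If $r$ is an integer, then $\fg_{y,-r}=t^{-r}\Lie(\bfP_y)$. In this case $\hbar=0$ gives the affine Springer fiber of $t^rA$, while $\hbar=1$ and $y=0$ give the deformed affine Springer fiber of \cite{FZ}.

\subsection{Normal forms}
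We use the following theorem of Babbitt and Varadarajan \cite{BV}, see also \cite{Her}. Over some $F_m$, every connection is conjugate to
\begin{equation}\label{eq:canonical}
\partial+\sum_{d<0}t^dq_d+C,
\end{equation}
where the sum is finite, the $q_d\in\fg$ are commuting semisimple elements, and $C\in\fg$ commutes with them. The next lemma restates the Galois descent of this form in our notation.

\begin{lem}\label{lem:normal}
Every connection is $G(F)$-conjugate to one of the form
\begin{equation}\label{eq:normal}
\nabla=D_z+Q+R,\qquad z\in\fa,\quad Q=\sum_{d<0}Q_d,
\end{equation}
where $Q_d\in\fg_z(d)$ are commuting semisimple elements, almost all zero, $R\in\fg_z(0)$ commutes with them, and $\ad(R)$ has no nonzero rational eigenvalue. An element $X\in\fg(F)$ satisfies $[\nabla,X]=0$ if and only if it lies in $\fg_z(0)$ and commutes with $R$ and all $Q_d$.
\end{lem}
\begin{proof}
Let $g\in G(F_m)$ take the given connection to a connection $\nabla'$ of the form \eqref{eq:canonical}, with the $q_d$ and the semisimple part $C_{\sss}$ in $\ft$. Choose a $\bbQ$-linear projection $\pi\colon\bbC\to\bbQ$ and extend it to $\ft\to\fa$. After conjugating by $t^{\pi(C_{\sss})}$ and enlarging $m$, we have $\pi(C_{\sss})=0$. Then $\ad(C)$ has no nonzero rational eigenvalue on $\End(V)$.\par
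Let $\sigma$ be the automorphism $t^d\mapsto e^{2\pi id}t^d$ of $\bigcup_mF_m$ and put $\vartheta\coloneqq\sigma(g)g^{-1}$, so that $\vartheta\nabla'=\sigma(\nabla')\vartheta$. Decompose $\End(V)$ into joint eigenspaces for left and right multiplication by the $q_d$. Each component $v$ of $\vartheta$ satisfies an equation $\partial v=pv-[C,v]$, where $p$ is a polynomial in $t^{-1/m}$ without constant term. If $p\ne0$, comparing valuations gives $v=0$. If $p=0$, then $v$ is constant by the condition on eigenvalues. Hence $\vartheta\in G(\bbC)$, and it follows that
\[\vartheta^m=1,\qquad\Ad(\vartheta)q_d=e^{2\pi id}q_d,\qquad\Ad(\vartheta)C=C.\]
After a constant conjugation we have $\vartheta=\exp(2\pi iz)$ with $z\in\fa$. Then $t^{-z}g$ is fixed by $\sigma$, so it lies in $G(F)$, and $\Ad(t^{-z})\nabla'$ has the form \eqref{eq:normal}.\par
The same computation shows that a solution of $[\nabla',X']=0$ is constant and commutes with $C$ and the $q_d$. This gives the last assertion.
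\end{proof}

\subsection{Invariants of a connection}\label{subsec:invariants}
From now on $\nabla$ is a connection of the form \eqref{eq:normal}. We put $q_d\coloneqq Q_d(1)$, and $Q_d\coloneqq0$ for $d\ge0$. The \emph{slope} of $\nabla$ is the largest $-d$ with $Q_d\ne0$, or $0$ if $Q=0$. Let $\Irr(\nabla)$ be the irregularity of the adjoint connection on $\fg(F)$, that is, the sum of its slopes. Let $h^0(\nabla)$ be the dimension of its space of flat sections.\par
Let $\fl$ be the centralizer of all $Q_d$ in $\fg(F)$, and let $L$ be the identity component of their centralizer in $\sG_z$. Then $L$ is reductive, with Lie algebra $\fl\cap\fg_z(0)$. Choose a maximal torus $S\subset L$ whose Lie algebra $\fs$ contains $R_{\sss}$. Conjugating by $\sG_z$, we may assume that $S\subset T$. A \emph{weight of $\fl$} is a pair $(a,\beta)\in\bbQ\times X^*(S)$ such that $\beta$ occurs in $\fl\cap\fg_z(a)$. The set of weights is stable under the Weyl group $W_L$ of $L$, and only finitely many $\beta$ occur.\par
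Let $\cB_R$ be the variety of Borel subalgebras of $\Lie(L)$ that contain $R$. By Steinberg's formula \cite{St}, applied in the centralizer of $R_{\sss}$, the centralizer of $R$ in $L$ has dimension $\dim S+2\dim\cB_R$. Together with Lemma \ref{lem:normal} this gives
\begin{equation}\label{eq:delta}
\dim\cB_R=\tfrac12\bigl(h^0(\nabla)-\dim S\bigr).
\end{equation}
We call $\nabla$ \emph{regular semisimple} if all flat sections of the adjoint connection are semisimple. By Lemma \ref{lem:normal} this means that $R$ is regular semisimple in $\Lie(L)$. For $\GL_n$ it holds for any direct sum of pairwise non-isomorphic irreducible differential modules.

\begin{lem}\label{lem:gamma}
Let $R'\in\fs$ and $\ga\coloneqq Q+R'$. Then $\ga$ is regular semisimple if and only if $\beta(R')\ne0$ for every weight $(a,\beta)$ of $\fl$ with $\beta\ne0$. In this case the centralizer of $\ga$ has split rank $\dim S$, and the sum of $\val\alpha(\ga)$ over all its roots $\alpha$ equals $-\Irr(\nabla)$.
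\end{lem}
\begin{proof}
Let $\fm\subset\fg$ be the centralizer of the $q_d$, let $\theta=\Ad(\exp2\pi iz)$, and let $\fc$ be the centralizer of $\fs$ in $\fm$. Since $\fs$ is a Cartan subalgebra of $\fm^\theta$, we have $\fc^\theta=\fs$, which is central in $\fc$. So $\theta$ has no nonzero fixed vector in the semisimple Lie algebra $[\fc,\fc]$. This forces $[\fc,\fc]=0$ by \cite{BM}, and $\fc$ is a Cartan subalgebra of $\fg$.\par
The element $\Ad(t^z)\ga=\sum t^dq_d+R'$ lies in $\fc\otimes F_m$. On a root of $\fm$ it takes the value $\alpha(R')$, and the restrictions of these roots to $\fs$ are the nonzero $\beta$ in the statement. On any other root $\alpha$ it has valuation $\min\{d\mid\alpha(q_d)\ne0\}$. The negatives of these valuations are the nonzero slopes of the adjoint connection. Finally, the Galois group acts on the cocharacters of the centralizer of $\ga$ through $\theta$, so the split rank is $\dim\fc^\theta$.
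\end{proof}

\section{Generalization of the deformed fibers}\label{sec:aux}
In this section we introduce spaces that impose separate conditions on the first terms of $Q$ and on the rest of the connection. We keep the notation of \S\ref{subsec:invariants}.

\subsection{The setup}
A \emph{parameter} is a pair $(\hbar,\rho)\in\bbC\times\Lie(L)$. It determines the element
\[\nabla^{\hbar,\rho}\coloneqq\hbar D_z+Q+\rho.\]
Thus $\nabla=\nabla^{1,R}$, and the element of Lemma \ref{lem:gamma} is $\ga=\nabla^{0,R'}$. For rational $s\le0$ we write
\[\nabla_{>s}\coloneqq\hbar D_z+\sum_{d>s}Q_d+\rho,\qquad\nabla_{\ge s}\coloneqq Q_s+\nabla_{>s},\qquad J(s)\coloneqq\{d\le s\mid Q_d\ne0\}.\]
For $x\in\fa$ we define a closed ind-subvariety of $\Fl_x$ by
\[X_{x,s}\coloneqq\{g\bfP_x\mid\Ad(g)^{-1}Q_d\in\fg_{x,d}\text{ for all }d\in J(s),\ \ \Ad(g)^{-1}\nabla_{>s}\in\hbar D_x+\fg_{x,s}\}.\]
We leave the parameter out of the notation. These spaces, and all maps between them constructed below, form algebraic families over $\bbC\times\Lie(L)$.

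\subsection{Jordan decomposition and lattices}
The following lemma plays the role that a lemma of Kim and Murnaghan \cite[Lemma 2.3.3]{KM} plays in \cite{Tsai}.
\begin{lem}\label{lem:jordan}
Let $s<0$ and suppose that $\Ad(g)^{-1}\nabla_{\ge s}\in\hbar D_x+\fg_{x,s}$. Then $\Ad(g)^{-1}Q_s\in\fg_{x,s}$, and the leading term of $\Ad(g)^{-1}\nabla_{>s}$ in $\fg_x(s)$ is nilpotent.
\end{lem}
\begin{proof}
Take $m$ sufficiently divisible, and consider the $\bbC$-linear operators $q\coloneqq t^{-s}Q_s$ and $N\coloneqq t^{-s}\nabla_{>s}$ on $V\otimes F_m$. Conjugation by $t^z$ turns them into
\[q_s\qquad\text{and}\qquad t^{-s}\Bigl(\hbar\partial+\sum_{d>s}t^dq_d+\rho(1)\Bigr).\]
The second operator commutes with the first and raises valuations by at least $1/m$. Choose polynomials $p_n\in\bbC[\tau]$ with $p_n\equiv\kappa\pmod{(\tau-\kappa)^n}$ for every eigenvalue $\kappa$ of $q_s$. Looking at each eigenspace of $q$, we see that $p_n(q+N)v\to qv$ in the $t$-adic topology for every $v$.\par
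By hypothesis $q+N$ preserves the lattice $\La\coloneqq gt^{-x}(V\otimes\cO_m)$. Since $\La$ is closed, $q$ preserves it too, which is the first assertion. Consequently $N$ preserves $\La$. It acts on $\La/t^{1/m}\La\cong V$ by the leading term in question, because $t^{-s}\partial$ acts by zero. This action is nilpotent since $N^nv\to0$ for every $v$.
\end{proof}
In particular, for every $s\le0$ we have
\begin{equation}\label{eq:X-alt}
X_{x,s}=\{g\bfP_x\mid\Ad(g)^{-1}Q_d\in\fg_{x,d}\text{ for all }d<s,\ \ \Ad(g)^{-1}\nabla_{\ge s}\in\hbar D_x+\fg_{x,s}\}.
\end{equation}

\subsection{Leading terms}\label{subsec:leading}
Let $\Sigma_{x,s}$ be the variety of commuting tuples $\Gamma=(\Gamma_d)_{d\in J(s)}$ such that $\Gamma_d\in\fg_x(d)$ and $\Gamma_d(1)$ is $\GL(V)$-conjugate to $q_d$. Let $C_{x,s}$ be the variety of pairs $(\Gamma,e)$ such that $\Gamma\in\Sigma_{x,s}$ and $e\in\fg_x(s)$ commutes with $\Gamma$, where $e$ is required to be nilpotent if $s<0$. These varieties do not depend on the parameter.\par
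At $t=1$, every point of $\Sigma_{x,s}$ is $G$-conjugate to one of finitely many tuples in $\ft$, and these have closed $G$-orbits. By Lemma \ref{lem:vinberg}, $\Sigma_{x,s}$ is a finite union of closed $\sG_x$-orbits. If $s<0$, then $C_{x,s}$ also has finitely many $\sG_x$-orbits, because a Levi subalgebra has finitely many nilpotent orbits. If $s=0$, the connected components of $C_{x,0}$ have the form $\sG_x\times^K\fk$, where $K$ is the stabilizer of a point of $\Sigma_{x,0}$. We let $C_{x,0}^{\rs}$ be the union of the open subsets $\sG_x\times^K\fk^{\rs}$.\par
For $g\bfP_x\in X_{x,s}$ let $\ev(g)=(\Gamma,e)$ consist of the leading terms of the elements $\Ad(g)^{-1}Q_d$ and of $\Ad(g)^{-1}\nabla_{>s}$.
\begin{lem}\label{lem:ev}
We have $\ev(g)\in C_{x,s}$. Moreover, $Y_{y,r}(\nabla^{\hbar,\rho})$ is empty if $r<\slope(\nabla)$ and equals $X_{y,-r}$ otherwise.
\end{lem}
\begin{proof}
Write $B_d=\Ad(g)^{-1}Q_d$ and $\hbar D_x+A=\Ad(g)^{-1}\nabla_{>s}$. The element $t^{-d}\Ad(t^x)B_d\in\fg(\cO_m)$ is conjugate to $q_d$ and reduces to $\Gamma_d(1)$. So $\Gamma_d(1)$ has the characteristic polynomial of $q_d$ and is killed by its minimal polynomial, whence the two are conjugate in $\GL(V)$. The $\Gamma_d$ commute because the $B_d$ do. The identity $[\nabla_{>s},Q_d]=\hbar dQ_d$ gives
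\[[A,B_d]=\hbar(dB_d-[D_x,B_d])\in\fg_{x,d+}\subset\fg_{x,(d+s)+},\]
so $[e,\Gamma_d]=0$. If $s<0$, then $e$ is nilpotent by Lemma \ref{lem:jordan}.\par
If $r\ge\slope(\nabla)$, the last assertion is \eqref{eq:X-alt}. Otherwise put $s=-\slope(\nabla)$. By \eqref{eq:X-alt} a point of $Y_{y,r}(\nabla^{\hbar,\rho})$ would lie in $X_{y,s}$ and satisfy $\Gamma_s+e=0$. This is impossible, as $\Gamma_s$ is nonzero and semisimple while $e$ is nilpotent.
\end{proof}
Let $\widetilde X_{x,s}\subset G(F)/\bfP_{x+}$ be the inverse image of $X_{x,s}$. It is a $\sG_x$-torsor over $X_{x,s}$, and $\ev\colon\widetilde X_{x,s}\to C_{x,s}$ is equivariant. For a $\sG_x$-variety $Z$ with an equivariant map to $C_{x,s}$ we put
\[X_{x,s}[Z]\coloneqq(\widetilde X_{x,s}\times_{C_{x,s}}Z)/\sG_x.\]
The fibers of $X_{x,s}[Z]\to X_{x,s}$ are fibers of $Z\to C_{x,s}$. Similarly, the pullback of a $\sG_x$-equivariant sheaf $\cF$ on $C_{x,s}$ descends to a sheaf on $X_{x,s}$, which we denote by $\ev^*\cF$.

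\subsection{Depth zero}
We can describe $X_{x,0}$ completely for the parameters of interest.
\begin{defn}
A parameter $(\hbar,\rho)$ with $\rho_{\sss}\in\fs$ is \emph{admissible} if $\hbar a+\beta(\rho_{\sss})\ne0$ for all weights $(a,\beta)$ of $\fl$ with $a\ne0$ and $\beta\ne0$. It is \emph{regular} if this holds for all weights with $\beta\ne0$; then $\rho$ is a regular element of $\fs\subset\Lie(L)$.
\end{defn}
The parameter $(1,R)$ is admissible by Lemma \ref{lem:normal}, and it is regular if $\nabla$ is regular semisimple. The parameter $(0,R')$ is regular if $Q+R'$ is regular semisimple, by Lemma \ref{lem:gamma}. Put
\[\widetilde N_x\coloneqq\{w\in\widetilde N\mid wx\in z+\fs\}.\]
For $w\in\widetilde N_x$ we have $Q_d\in\fg_{wx}(d)$, and $L\cap\bfP_{wx}$ is the parabolic subgroup of $L$ defined by $wx-z$.

\begin{prop}\label{prop:depth-zero}
For an admissible parameter $(\hbar,\rho)$ we have
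\[X_{x,0}=\{lw\bfP_x\mid w\in\widetilde N_x,\ l\in L,\ \Ad(l)^{-1}\rho\in\fg_{wx,0}\}.\]
\end{prop}
\begin{proof}
For $w\in\widetilde N_x$ and $l\in L$, the point $lw\bfP_x$ lies in $X_{x,0}$ exactly when $\Ad(l)^{-1}\rho\in\fg_{wx,0}$. It remains to show that every $\xi\in X_{x,0}$ has this form.\par
Write $\xi=ugw\bfP_x$ with $u\in\bfP_{z+}$, $g\in\sG_z$ and $w\in\widetilde N$. A positive multiple of $D_z$ integrates to an action of $\bbG_m$ on $\Fl_x$. This action preserves $X_{x,0}$, since it scales each $Q_d$ and fixes $\hbar D_z+\rho$. It contracts $\xi$ to $\xi_0\coloneqq gw\bfP_x$, so $\xi_0\in X_{x,0}$.\par
We first treat $\xi_0$. With respect to $\la\coloneqq wx-z$, the tuple $(\Ad(g)^{-1}Q_d)$ has weights $\ge0$. By Lemma \ref{lem:toral}, after multiplying $g$ on the right by an element of $\sU(\la)\subset\bfP_{wx}$, it has weight $0$. Then $\Ad(g)\la$ is a rational cocharacter of $L$, so $\Ad(l^{-1}g)\la\in\fs$ for some $l\in L$. Elements of $\ft$ that are conjugate under $\sG_z$ are conjugate under $N_{\sG_z}(T)\subset\widetilde N$. Hence $l^{-1}g\in n\sM(\la)$ for some $n\in N_{\sG_z}(T)$. Replacing $w$ by $nw$, we obtain $\xi_0=lw\bfP_x$ with $w\in\widetilde N_x$.\par
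We now show that $\xi=\xi_0$. Put $x'\coloneqq wx$ and $\rho'\coloneqq\Ad(l)^{-1}\rho\in\fg_{x',0}$. Write $\xi=l\exp(Y+Y')w\bfP_x$ with $Y\in\fg_z(a)$, $Y'\in\fg_{z,a+}$ and $a>0$. The lattices attached to $x'$ are graded by $D_z$. Taking homogeneous components of the conditions on $\xi$, we find
\[[Y,Q_d]\in\fg_{x',d}\quad\text{for all }d,\qquad(\hbar a+\ad\rho')Y\in\fg_{x',0}.\]
Let $Y_-$ be the part of $Y$ of negative degree for $D_{x'}$. As $Q_d\in\fg_{x'}(d)$, the first condition gives $Y_-\in\fl$. The second says that $\hbar a+\ad\rho'$ kills the class of $Y_-$ in
\[(\fl\cap\fg_z(a))/(\fl\cap\fg_z(a)\cap\fg_{x',0}).\]
This is a representation of $L\cap\bfP_{x'}$. Its $S$-weights satisfy $a+\beta(x'-z)<0$, so they are nonzero. The semisimple part of $\rho'$ is conjugate under $L\cap\bfP_{x'}$ to an element of $W_L\cdot\rho_{\sss}$. By admissibility $\hbar a+\ad\rho'$ is therefore invertible on the quotient, and $Y_-=0$.\par
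Thus $\exp(Y)\in\bfP_{x'}$, and multiplying by $\exp(-Y)$ gives an expression for $\xi$ with a larger $a$. After finitely many steps $\fg_{z,a}\subset\fg_{x',0}$, and so $\xi=\xi_0$.
\end{proof}
A subvariety of $\Fl_x$ of finite type meets only finitely many of the orbits $Lw\bfP_x/\bfP_x$, since it meets only finitely many $\bfP_z$-orbits. Call a connected component $C$ of $C_{x,0}$ \emph{effective} if it contains $((\Ad(w)^{-1}Q_d)_d,0)$ for some $w\in\widetilde N_x$. This notion does not depend on the parameter.

\begin{cor}\label{cor:depth-zero}
Let $C$ be a connected component of $C_{x,0}$, and let $U\subset C$ be a $\sG_x$-stable open subset containing $C\cap C^{\rs}_{x,0}$.
\begin{enumerate}
\item If $C$ is not effective, then $X_{x,0}[U]$ is empty for every admissible parameter.
\item For regular parameters, $X_{x,0}$ is a discrete set that does not depend on the parameter, and $\ev$ takes values in $C_{x,0}^{\rs}$. If $C$ is effective, then $\dim X_{x,0}[U]=0$.
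\item For the parameter $(1,R)$, if $C$ is effective, then $\dim X_{x,0}[U]=\dim\cB_R$.
\end{enumerate}
\end{cor}
\begin{proof}
The first entry of $\ev(lw)$ is $(\Ad(w)^{-1}Q_d)_d$, which proves (1). For the rest, note that $\fl\cap\fg_{wx}(0)$ is the sum of the weight spaces of $\fl$ with $a=\beta(z-wx)$. Those with $\beta=0$ contribute $\fs$, so $\fs$ is a Cartan subalgebra of it.\par
(2) Since $\rho$ is regular in $\fs$, the points of $X_{x,0}$ are the $lw\bfP_x$ with $w\in\widetilde N_x$ and $l\in N_L(S)$. The last entry of $\ev(lw)$ is the image under $\Ad(w)^{-1}$ of
\[\Ad(l)^{-1}\rho+\hbar(z-wx)\in\fs.\]
A root $\beta$ of $\fl\cap\fg_{wx}(0)$ takes the value $\beta(\Ad(l)^{-1}\rho)+\hbar a\ne0$ on this element. All assertions follow.\par
(3) For each $w$, the set in Proposition \ref{prop:depth-zero} is the image of $\cB_R$ in a partial flag variety of $L$. Hence $\dim X_{x,0}\le\dim\cB_R$.\par
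For the opposite inequality, choose $w$ as in the definition of effectiveness. We may replace $w$ by $t^\mu w$ with $\mu\in X_*(S)$, because $t^\mu$ centralizes the $Q_d$. So we can arrange that no nonzero $\beta$ occurring in $\fl$ vanishes on $z-wx$ or on any element of $W_L\cdot R_{\sss}+z-wx$. Then $L\cap\bfP_{wx}$ is a Borel subgroup, and the points $lw\bfP_x\in X_{x,0}$ form a copy of $\cB_R$. At such a point $\Ad(l)^{-1}R\in R''+\fg_{wx,0+}$ for some $R''\in W_L\cdot R_{\sss}$. The last entry of $\ev(lw)$ is $\Ad(w)^{-1}(R''+z-wx)$, which is regular semisimple. So this copy of $\cB_R$ lies in $X_{x,0}[U]$.
\end{proof}

\section{Deformed affine Springer fibers}\label{sec:main}
We now compare deformed and ordinary fibers for arbitrary Moy--Prasad lattices. Afterwards we take $r$ to be an integer and deduce the dimension formula and equidimensionality.

\subsection{Statement of the main result}
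By Lemma \ref{lem:normal} there is no loss in taking $\nabla=D_z+Q+R$ as in \S\ref{subsec:invariants}. Choose $R'\in\fs$ such that $\ga\coloneqq Q+R'$ is regular semisimple, which is possible by Lemma \ref{lem:gamma}.
\begin{thm}\label{thm:main}
Let $y\in\fa$ and $r\in\bbQ_{\ge0}$.
\begin{enumerate}
\item The space $Y_{y,r}(\nabla)$ is nonempty if and only if $Y_{y,r}(\ga)$ is, and
\[\dim Y_{y,r}(\nabla)=\dim Y_{y,r}(\ga)+\tfrac12\bigl(h^0(\nabla)-\dim S\bigr).\]
\item If $\nabla$ is regular semisimple, then $Y_{y,r}(\nabla)$ and $Y_{y,r}(\ga)$ have isomorphic integral homology groups and isomorphic integral cohomology rings.
\end{enumerate}
\end{thm}
Here an ind-variety carries the direct limit of the classical topologies. By Lemma \ref{lem:ev} we may assume that $r\ge\slope(\nabla)$. The two spaces are then $X_{y,-r}$ for the parameters $(1,R)$ and $(0,R')$. The proof occupies \S\S\ref{subsec:strat}--\ref{subsec:cohomology}.

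\subsection{Stratification}\label{subsec:strat}
A \emph{datum} is a triple $(x,s,\bbO)$, where $s<0$ and $\bbO$ is a $\sG_x$-orbit in $C_{x,s}$. The finitely many sets $X_{x,s}[\bbO]$ partition $X_{x,s}$. Following the method of \cite[\S6]{Tsai}, we express each of them in terms of a larger value of $s$.\par
Choose $c=(\Gamma,e)\in\bbO$ with an adapted cocharacter $\la\in X_*(T)$. Let $s^+$ be the least element of $\{d>s\mid Q_d\ne0\}\cup\{0\}$. For rational $\eps$ with $0\le\eps\le(s^+-s)/2$ put
\[x_\eps\coloneqq x+\eps\la,\qquad s_\eps\coloneqq s+2\eps.\]
A vector of degree $a$ for $D_x$ and weight $k$ for $\la$ has degree $a+k\eps$ for $D_{x_\eps}$. Hence $\Gamma_d\in\fg_{x_\eps}(d)$ and $e\in\fg_{x_\eps}(s_\eps)$ for every $\eps$, and $\la$ remains adapted to $c$.\par
Call $\eps>0$ \emph{critical} if one of the following holds:
\begin{itemize}
\item $s_\eps=s^+$;
\item $\la$ has a nonzero weight on $\fg_{x_\eps}(d)$ for some $d\in J(s)\cup\{0\}$;
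\item $\la$ has a weight other than $2$ on $\fg_{x_\eps}(s_\eps)$.
\end{itemize}
There are finitely many critical values. Let $(x',s')$ be the pair $(x_\eps,s_\eps)$ at the smallest one, and let $(x'',s'')$ be the pair at any smaller $\eps>0$. For $d\in J(s)\cup\{0\}$ we then have
\begin{equation}\label{eq:lattices}
\begin{aligned}
\fg_{x'',d}&=\fg_x(d)^{\ge0}\oplus\fg_{x,d+}=\fg_{x'}(d)^{\le0}\oplus\fg_{x',d+},\\
\fg_{x'',s''}&=\fg_x(s)^{\ge2}\oplus\fg_{x,s+}=\fg_{x'}(s')^{\le2}\oplus\fg_{x',s'+}.
\end{aligned}
\end{equation}
In both descriptions, the leading terms at $x''$ are the components of weights $0$ and $2$ respectively. In particular $\bfP_{x''}$ is the inverse image of $\sP\coloneqq\sP(\la)\subset\sG_x$ in $\bfP_x$, and of $\sP'\coloneqq\sP(-\la)\subset\sG_{x'}$ in $\bfP_{x'}$. The group $\sM\coloneqq\sG_{x''}$ is the centralizer of $\la$ in both $\sG_x$ and $\sG_{x'}$. Put $\bbO''\coloneqq\sM\cdot c\subset C_{x'',s''}$.\par
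For $(\Gamma',e')\in C_{x',s'}$ write $\Gamma'_{\le s}\coloneqq(\Gamma'_d)_{d\in J(s)}$ and $v\coloneqq\Gamma'_{s'}+e'$, where $\Gamma'_{s'}=0$ if $Q_{s'}=0$. Let $E'\subset C_{x',s'}$ be the locally closed $\sP'$-stable subset on which $\Gamma'_{\le s}$ has weights $\le0$, $v$ has weights $\le2$, and $((\Gamma'_{\le s})^0,v^2)\in\bbO''$. We define
\[\phi\colon Z\coloneqq\sG_{x'}\times^{\sP'}E'\to C_{x',s'}.\]
None of these objects depends on the parameter.

\begin{prop}\label{prop:step}
For every parameter, the projections from $\Fl_{x''}$ restrict to proper maps $p\colon X_{x'',s''}\to X_{x,s}$ and $p'\colon X_{x'',s''}\to X_{x',s'}$, and they induce isomorphisms
\[X_{x,s}[\bbO]\xleftarrow{\sim}X_{x'',s''}[\bbO'']\xrightarrow{\sim}X_{x',s'}[Z].\]
The map $\phi$ has the following properties.
\begin{enumerate}
\item If $s'<s^+$, then every $c'\in\phi(Z)$ outside $\sG_{x'}\cdot c$ satisfies $n(c')>n(c)$.
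\item If $s'=0$, then $Z$ is irreducible and $\phi$ is a smooth map to one connected component $C$ of $C_{x',0}$. Over $C\cap C^{\rs}_{x',0}$ it is a surjective locally trivial fibration.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\nabla_{>s}=\nabla_{>s''}=\nabla_{\ge s'}$. The operators $D_x$, $D_{x'}$ and $D_{x''}$ differ by elements of $\ft\subset\fg_{x'',s''+}$, so any of them can be used to define $X_{x'',s''}$ and its leading terms. By \eqref{eq:lattices} and \eqref{eq:X-alt}, the maps $p$ and $p'$ are well defined. The same formulas show that $g\bfP_{x''}$ lies in $X_{x'',s''}[\bbO'']$ if and only if $g\bfP_{x'}\in X_{x',s'}$ and $\ev(g)\in E'$. This is the second isomorphism.\par
Likewise $X_{x'',s''}[\bbO'']=X_{x,s}[\sG_x\times^{\sP}E]$, where $E$ consists of the pairs $(\Gamma',e')\in C_{x,s}$ with weights $\ge0$ and $\ge2$ respectively and with $((\Gamma')^0,(e')^2)\in\bbO''$. By Lemma \ref{lem:pairs}(1) we have $E=\sP\cdot c$, and $\sG_x\times^{\sP}E\to\bbO$ is an isomorphism. This gives the first isomorphism.\par
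Property (1) is Lemma \ref{lem:pairs}(2). For (2), let $K$ be the stabilizer of $\Gamma$ in $\sG_{x'}$. Since $s'=0$, the triple $(e,h,f)$ lies in $\fk$, and $K\cap\sP'=K^-$. By Lemma \ref{lem:toral}, the first projection maps $E'$ onto the single orbit $\sP'\cdot\Gamma$. Its fiber over $\Gamma$ is $\Omega+\fk^{\le1}$. Hence $Z=\sG_{x'}\times^{K^-}(\Omega+\fk^{\le1})$ is irreducible, and $\phi$ is obtained by applying $\sG_{x'}\times^K(-)$ to the map of Proposition \ref{prop:hess}.
\end{proof}

If $s'<0$, the \emph{successors} of $(x,s,\bbO)$ are the data $(x',s',\bbO')$ with $\bbO'\subset\phi(Z)$. If $s'=0$, there are none. We repeat the construction for each successor, with one rule: if $s'<s^+$ and $\bbO'=\sG_{x'}\cdot c$, we keep the same $c$ and $\la$. As in the reduction theory of \cite{BV}, the growth of nilpotent orbits forces the process to stop.
\begin{lem}\label{lem:finite}
Starting from any datum, this procedure produces a finite tree.
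\end{lem}
\begin{proof}
Each datum has finitely many successors. Consider the triple of nonnegative integers
\[\bigl(\#\{d>s\mid Q_d\ne0\},\ \ \dim G-n(c),\ \ \text{number of critical values}\bigr).\]
It decreases lexicographically on passing to a successor. Indeed, the first entry drops if $s'=s^+$. If $s'<s^+$, then either the second entry drops by Proposition \ref{prop:step}(1), or we keep $c$ and $\la$ and the third entry drops.
\end{proof}

\subsection{Dimension}
We prove Theorem \ref{thm:main}(1). Consider one step of the construction. If $s'<0$, the fibers of $\phi$ over an orbit $\bbO'\subset\phi(Z)$ all have the same dimension $k(\bbO')$, and
\[\dim X_{x,s}[\bbO]=\max_{\bbO'}\bigl(k(\bbO')+\dim X_{x',s'}[\bbO']\bigr).\]
If $s'=0$, then $\phi$ is smooth of some relative dimension $k$, and $\dim X_{x,s}[\bbO]=k+\dim X_{x',0}[\phi(Z)]$.\par
Apply this to all orbits in $C_{y,-r}$. By Lemma \ref{lem:finite} we obtain a finite list of triples $(x_j,U_j,k_j)$, \emph{independent of the parameter}, such that
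\begin{equation}\label{eq:max}
\dim X_{y,-r}=\max_j\bigl(k_j+\dim X_{x_j,0}[U_j]\bigr).
\end{equation}
Here $U_j$ is a stable open subset of a component $C_j$ of $C_{x_j,0}$ and contains its regular semisimple locus. When $r=0$ we simply take the components of $C_{y,0}$, with $k_j=0$.\par
Let $k$ be the largest $k_j$ for which $C_j$ is effective, or $-\infty$ if there is none. By Corollary \ref{cor:depth-zero}, the right side of \eqref{eq:max} equals $k$ for the parameter $(0,R')$ and $k+\dim\cB_R$ for the parameter $(1,R)$. The assertion now follows from \eqref{eq:delta}.

\subsection{Cohomology}\label{subsec:cohomology}
We prove Theorem \ref{thm:main}(2). Both $(1,R)$ and $(0,R')$ are now regular. On the complex line through them only countably many parameters fail to be regular. So they can be joined by a circular arc $B\cong[0,1]$ of regular parameters. Let $\cX_{x,s}\subset B\times\Fl_x$ be the family of the spaces $X_{x,s}$ over $B$.\par
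We use sheaves of abelian groups in the classical topology. For a bounded complex $\cF$ on $\cX_{x,s}$, let $R\Gamma(\cX_{x,s},\cF)$ be the derived inverse limit of its cohomology on the compact subsets cut out by an exhaustion of $\Fl_x$ by projective varieties. Define the cohomology of the fibers over $B$ in the same way. These complexes do not depend on the exhaustion. For constant coefficients they compute singular cohomology, since the compact subsets are semialgebraic.\par
Call $\cF$ \emph{rigid} if restriction to every fiber over $B$ induces an isomorphism on $R\Gamma$. Rigidity is stable under extensions, so a bounded complex with rigid cohomology sheaves is rigid. By proper base change, a complex on $\cX_{x'',s''}$ is rigid if and only if its direct image under $p$ is, and the same holds for $p'$.

\begin{lem}\label{lem:rigid}
Let $\cF$ be a $\sG_x$-equivariant sheaf on $C_{x,s}$. If $s=0$, assume that it is locally constant on $C^{\rs}_{x,0}$. Then $\ev^*\cF$ is rigid.
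\end{lem}
\begin{proof}
Suppose first that $s=0$. By Corollary \ref{cor:depth-zero}(2), $\cX_{x,0}$ is a disjoint union of copies of $B$, and $\ev^*\cF$ is locally constant on each. So it is rigid.\par
Now let $s<0$. Since there are finitely many orbits, it suffices to treat the extension by zero $\cF$ of an equivariant local system $\cE$ on an orbit $\bbO$. We use induction on the tree of Lemma \ref{lem:finite}.\par
The map $E=\sP\cdot c\to\bbO''$ in the proof of Proposition \ref{prop:step} is a fibration whose fibers are orbits of $\sU(\la)$, hence affine spaces. So $\cE|_E$ is the pullback of $\cE''\coloneqq\cE|_{\bbO''}$. Let $\cF''$ be the extension by zero of $\ev^*\cE''$ from $\cX_{x'',s''}[\bbO'']$ to $\cX_{x'',s''}$. The pullback of $\cE''$ along $E'\to\bbO''$ is $\sP'$-equivariant, so it defines a $\sG_{x'}$-equivariant local system $\cE'$ on $Z$. Proposition \ref{prop:step} and base change give
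\[Rp_*\cF''\cong\ev^*\cF,\qquad R^ip'_*\cF''\cong\ev^*(R^i\phi_!\cE').\]
It is therefore enough to show that each $\ev^*(R^i\phi_!\cE')$ is rigid.\par
If $s'<0$, the equivariant sheaf $R^i\phi_!\cE'$ has zero stalks outside $\phi(Z)$. It is thus an iterated extension of sheaves attached to successors of $(x,s,\bbO)$, and the induction hypothesis applies. If $s'=0$, it is locally constant on $C^{\rs}_{x',0}$ by Proposition \ref{prop:step}(2), and the first paragraph applies.
\end{proof}
Apply the lemma to the constant sheaves $\bbZ$ and $\bbQ/\bbZ$ on $C_{y,-r}$. It shows that the inclusions
\[Y_{y,r}(\nabla)\hookrightarrow\cX_{y,-r}\hookleftarrow Y_{y,r}(\ga)\]
induce isomorphisms in cohomology with these coefficients. The first choice gives the isomorphism of rings. The second gives the isomorphism of integral homology groups, because $\mathrm{Hom}(-,\bbQ/\bbZ)$ is exact and faithful. This completes the proof of Theorem \ref{thm:main}.

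\subsection{The case of lattices}
Let $\bfI\subset G(\cO)$ be an Iwahori subgroup containing $T$, and let $\bfP$ be a parahoric subgroup with $\bfI\subset\bfP\subset G(\cO)$. For an integer $r\ge0$ we write
\[Y_{\bfP,r}(\nabla)\coloneqq\{g\bfP\mid\Ad(g)^{-1}\nabla\in\partial+t^{-r}\Lie(\bfP)\}.\]
\begin{cor}\label{cor:dim}
Let $\nabla$ be any connection. Then $Y_{\bfP,r}(\nabla)$ is nonempty if and only if $r\ge\slope(\nabla)$, and in this case
\[\dim Y_{\bfP,r}(\nabla)=\tfrac12\bigl(r|\Phi|-\Irr(\nabla)+h^0(\nabla)-\rk G\bigr).\]
\end{cor}
\begin{proof}
The condition on $r$ is necessary by Lemma \ref{lem:ev}. If it holds, then $t^r\ga\in\fg_{z,0}$. So $t^r\ga$ lies in an Iwahori subalgebra and its affine Springer fibers are nonempty.\par
By \cite[\S4]{KL} and \cite{Bez}, the nonempty affine Springer fibers of a regular semisimple element $\ga'$ in $G(F)/G(\cO)$ and in $G(F)/\bfI$ both have dimension
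\[\tfrac12\Bigl(\sum_\alpha\val\alpha(\ga')-\rk G+\rk_F G_{\ga'}\Bigr),\]
where $\rk_FG_{\ga'}$ is the split rank of the centralizer. The same holds in $G(F)/\bfP$, because the projections between the three fibers are surjective. For $\ga'=t^r\ga$ this number is $\frac12(r|\Phi|-\Irr(\nabla)-\rk G+\dim S)$ by Lemma \ref{lem:gamma}. Now apply Theorem \ref{thm:main}(1).
\end{proof}
For example, let $M$ be a differential module of rank $n$ over $F$ with slopes at most $r$. Its lattices of Poincar\'e rank at most $r$ form an ind-variety of dimension
\[\tfrac12\bigl(rn(n-1)-\Irr(M\otimes M^\vee)+\dim_\bbC\End_\nabla(M)-n\bigr),\]
where $\Irr$ denotes the usual irregularity of a differential module. If $M$ has the single slope $k/n$ with $k$ prime to $n$, this equals $(n-1)(rn-k-1)/2$. For the trivial connection and any $G$, the dimension is $(r+1)|\Phi|/2$.

\subsection{Equidimensionality}
Our last result adapts an argument of Kazhdan and Lusztig \cite[\S4]{KL}.
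\begin{prop}\label{prop:equidim}
Let $r\ge\slope(\nabla)$ be an integer. Every irreducible subvariety of $Y\coloneqq Y_{\bfI,r}(\nabla)$ lies in an irreducible projective subvariety of $Y$ of dimension $\dim Y$.
\end{prop}
\begin{proof}
The number $\delta\coloneqq\dim Y$ is finite by Corollary \ref{cor:dim}. Let $Y^\circ$ be the union of the irreducible projective subvarieties of $Y$ of dimension $\delta$. There are only countably many of these, and an irreducible complex variety is not a countable union of proper closed subvarieties. So it suffices to prove that $Y^\circ=Y$.\par
The normalizer of $\bfI$ in $\widetilde N$ acts on $G(F)/\bfI$ on the right. It preserves $Y$ and permutes the connected components of $G(F)/\bfI$ transitively, so $Y^\circ$ meets every component. Two points of $Y$ in the same component can be written as $g\bfI$ and $gw\bfI$, where $w\in\widetilde N$ represents an element of the affine Weyl group. If $w'$ represents an initial segment of a reduced expression for it, then
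\[\Lie(\bfI)\cap\Ad(w)\Lie(\bfI)\subset\Ad(w')\Lie(\bfI).\]
Since $\widetilde N$ moves $\partial$ only by elements of $\ft$, we get $gw'\bfI\in Y$. We are thus reduced to the following claim. Let $\bfP_x\supset\bfI$ be a parahoric subgroup such that $\sG_x$ has semisimple rank one, and let $\pi\colon G(F)/\bfI\to\Fl_x$ be the projection. If $\xi\in Y^\circ$ and $\xi'\in Y$ are distinct and $\pi(\xi)=\pi(\xi')$, then $\xi'\in Y^\circ$.\par
For $g\bfI\in Y$ let $A_g\in\fg_x(0)$ be the leading term of $t^r(\Ad(g)^{-1}\nabla-D_x)$. The points of $Y$ over $g\bfP_x$ correspond to the Borel subalgebras of $\fg_x(0)$ containing $A_g$. The element $A_g$ lies in the Borel subalgebra defined by $\bfI$, and the value of the positive root on its $\ft$-component is a regular function on $Y$. Choose an irreducible projective subvariety $W\subset Y$ of dimension $\delta$ through $\xi$. On $W$ this function is a constant.\par
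If the constant is nonzero, then $A_g$ is regular semisimple along $W$ and lies in exactly two Borel subalgebras. Passing to the other one defines an injective morphism $W\to Y$ whose image contains $\xi'$. Hence $\xi'\in Y^\circ$.\par
If the constant is zero, the root component of $A_g$ is a section of a line bundle on $W$. Where the section vanishes, $A_g$ is central and the whole fiber of $\pi$ lies in $Y$. Elsewhere that fiber meets $Y$ in one point. So the section vanishes at $\xi$. Let $W_1$ be an irreducible component of its zero locus through $\xi$, so that $\dim W_1\ge\delta-1$. Then $W_2\coloneqq\pi^{-1}(\pi(W_1))$ is an irreducible projective subvariety of $Y$ containing $\xi'$. Either $W_2=W_1\subset W$ or $\dim W_2=\delta$. In both cases $\xi'\in Y^\circ$.
\end{proof}

\begin{rem}
The fiber of $Y_{\bfI,r}(\nabla)\to Y_{G(\cO),r}(\nabla)$ over a lattice is the Springer fiber of the leading coefficient of $\nabla$ on that lattice. The two spaces have the same dimension, so the lattices with non-regular leading coefficient form a subset of smaller dimension. This recovers the existence of regular points \cite[Theorem 4]{FZ}.
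\end{rem}

\begin{rem}
For $\nabla=\partial$ and $r=0$, the space $Y_{G(\cO),0}(\nabla)$ is the disjoint union of the partial flag varieties $Gt^\mu G(\cO)/G(\cO)$, whereas the affine Springer fiber of $\ga$ is discrete. So the hypothesis in Theorem \ref{thm:main}(2) cannot be dropped, and Proposition \ref{prop:equidim} fails in the affine Grassmannian for $r=0$. We do not decide whether it holds there for $r\ge1$.
\end{rem}

\end{document}
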